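\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ucat}{\mathcal U}
\newcommand{\UcatD}{\dot{\mathcal U}}
\newcommand{\U}{\dot{\mathbf U}}
\newcommand{\UA}{{}_{\mathcal A}\dot{\mathbf U}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\Ext}{\mathrm{Ext}}
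\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\eps}{\varepsilon}

\title{The Drinfeld center of categorified quantum sl(2)\\ and Habiro's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which central elements of quantum sl(2) lift to the Drinfeld center of
its categorification. They form the algebra that Habiro introduced to unify the
Witten--Reshetikhin--Turaev invariants, together with its analogue for odd weights.
We categorify Habiro's basis of this algebra and his twist element.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Habiro \cite{Hab} proved that the Witten--Reshetikhin--Turaev invariants of an
integral homology sphere, at all roots of unity, are specializations of one
invariant. His construction runs through the center of quantum $\mathfrak{sl}_2$. Put
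\[
 \{a\}=q^a-q^{-a},\qquad \{k\}!=\{1\}\{2\}\cdots\{k\},\qquad
 \lambda_N=q^{N+1}+q^{-N-1},
\]
and let $\Omega$ be the Casimir element, normalized to act by $\lambda_N$ on the
irreducible module $V_N$ of highest weight $N$. On weights of parity $p\in\{0,1\}$
consider the central elements
\begin{equation}\label{eq:Pk}
 P'_k=\frac{1}{\{k\}!}\prod_{i=0}^{k-1}\bigl(\Omega-\lambda_{p+2i}\bigr),\qquad k\ge 0 .
\end{equation}
For $p=0$ their span over $\Z[q,q^{-1}]$ is Habiro's algebra. Its completion contains
the twist element
\begin{equation}\label{eq:omega}
 \omega=\sum_{k\ge0}q^{k(k+3)/2}P'_k ,
\end{equation}
and the unified invariant is obtained by colouring a surgery link with
$\omega^{\pm1}$ \cite[Sections 8--10]{Hab}. (Habiro works in the representation
ring, where $V_1$ plays the role of $\Omega$. His $v$ is our $q$, and we have
extended his scalars from $\Z[v^{\pm2}]$ to $\Z[v^{\pm1}]$.)

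Crane and Frenkel \cite{CF} proposed to lift quantum invariants of 3-manifolds by
means of categorified quantum groups. For $\mathfrak{sl}_2$ the categorified quantum
group is Lauda's 2-category $\UcatD$ \cite{Lau1}, whose Grothendieck ring is the
integral idempotented form $\UA$. With Habiro's theory in view, Beliakova, Khovanov
and Lauda \cite{BKL} began to lift the center of $\UA$ to the Drinfeld center of the
homotopy 2-category $Com(\UcatD)$ of bounded complexes. They constructed the Casimir
complex, whose class is $C=-\Omega$. Beliakova and Lauda \cite{BL} computed its action
on the simple 2-representations. Beliakova and Habiro \cite{BH} built an unbounded
bicomplex for the ribbon element, proved that it commutes with the generating
1-morphisms, and conjectured that it does so naturally.

Call an object of the Drinfeld center of $Com(\UcatD)$ a \emph{central complex}. The
basic question about these objects is which central elements occur as their classes.
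There are two obvious guesses: the polynomials in $C$ with coefficients in
$\Z[q,q^{-1}]$, and the whole center of $\UA$. We show that both are wrong, and that
the answer is Habiro's algebra. In particular the denominators $\{k\}!$, which Habiro
needed in order to do surgery, are exactly the denominators that categorification allows.

The first new element to be lifted is $P'_1=(\Omega-\lambda_p)/\{1\}$. The Casimir
complex contains the Koszul complex of the two dots $x_1,x_2$ on $\E\F\one_n$, which
accounts for the term $-\{1\}^2EF1_n$ of $C1_n$. To divide by $\{1\}$ we keep only the
difference of the dots. The rest of $P'_1 1_n$ is a scalar, and we supply it by a
number of copies of $\one_n$ that grows with $|n|$. For $n\le0$ this gives
\begin{equation}\label{eq:Tintro}
 \T\one_n=\Bigl(\E\F\one_n\sh{1}\xrightarrow{\;x_1-x_2\;}\E\F\one_n\sh{-1}\Bigr)
 \ \oplus\!\!\bigoplus_{\substack{2\le m\le -n\\ m\equiv n \bmod 2}}\!\!
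 \bigl(\one_n\sh{m}[1]\oplus\one_n\sh{-m}\bigr),
\end{equation}
a complex in homological degrees $-1$ and $0$. We call $\T$ the \emph{divided Casimir
complex}. It is defined for all $n$ in Section~\ref{sec:T}. Although
\eqref{eq:Tintro} is a direct sum, the maps that commute it past $\E$ mix the summands.

Let $\mathbf P$ be the $\Z[q,q^{-1}]$-span of the even and odd parts of the $P'_k$. Let
$\mathbf L_N$ be the 2-representation that categorifies $V_N$, and let $p$ always
denote the parity of the weight at hand. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let the ground field have characteristic zero.
\begin{enumerate}[a)]
\item A central element of $\UA$ is the class of a central complex if and only if it
lies in $\mathbf P$.

\item The divided Casimir complex $\T$ is central, and $[\T]=-P'_1$.

\item For every $k\ge0$ there is a central complex $\cP_k$ with $[\cP_k]=P'_k$. It
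annihilates $\mathbf L_N$ for $N<2k$. In weights $n=0,-1$ it is homotopy equivalent to
a complex whose terms are sums of shifts of $\E^{(k)}\F^{(k)}\one_n$.

\item There are central complexes $\cR_0=\one,\cR_1,\cR_2,\dots$ and, for all $k\geq1$
and $n$, distinguished triangles
\[
 \cR_{k-1}\one_n\longrightarrow\cR_k\one_n\longrightarrow
 \cP_k\one_n\sh{\tfrac{k(k+3)}2+kp}\longrightarrow\cR_{k-1}\one_n[1].
\]
For $j\le k$ the complex $\cR_k$ sends every object $M$ of $\mathbf L_{p+2j}$ to
$M\sh{2j(j+p+1)}[2j]$, up to homotopy. In even weights the tower $(\cR_k)$ therefore
categorifies Habiro's formula \eqref{eq:omega} for the twist.
\end{enumerate}
\end{thm}

Part b) is the core, and it occupies Sections~\ref{sec:comm} and~\ref{sec:nat}. We embed
the cohomology of $\T$ in modules of Laurent series, where commuting past a strand is
multiplication by $(u-x)^{\pm1}$. Naturality then needs no computation. To commute $\T$
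with complexes, and not only with 1-morphisms, the homotopies expressing naturality must
respect the relations of $\UcatD$. We prove that they do by a degree count. The argument
does not use the centrality theorem of \cite{BKL}. Parts c) and d) are proved in
Section~\ref{sec:sym} by taking symmetric powers of small modifications of $\T$. The
``only if'' half of a) is proved in Section~\ref{sec:div}. It uses only that a central
complex commutes with bubbles.

Several ideas come from earlier work. Generating functions for dots are used as in
\cite{BSW}, and the series $\gamma_X$ of Section~\ref{sec:series} packages the central
elements of \cite[Section 3]{BH}. The rows of the bicomplex of \cite{BH} are Koszul
complexes whose classes are $\{k\}!F^{(k)}E^{(k)}1_n$ up to units. These classes are not
central, and in weight zero they agree with the $P'_k$. The problem of extending a
half-braiding from an additive category to complexes over it is studied in general by
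Elias and Hogancamp \cite{EH}. The idea that a full twist should be a top exterior power
of a central object comes from the conjectures of Gorsky, Negu\c t and Rasmussen
\cite{GNR} on Soergel bimodules.

Theorem~\ref{thm:main} describes the Drinfeld center at the level of classes. We do not
classify central complexes up to isomorphism, and we do not construct a homology theory
for 3-manifolds.

\section{Habiro's algebra and the idempotented form of quantum $\mathfrak{sl}_2$}

\subsection{The center}

Let $\U$ be the idempotented form of quantum $\mathfrak{sl}_2$ over $\Q(q)$, and let $\UA$
be the $\Z[q,q^{-1}]$-subalgebra generated by the $E^{(a)}1_n$ and $F^{(a)}1_n$. As in
\cite[Section 2]{BKL}, a central element is a family $z=(z1_n)_{n\in\Z}$ with
$z1_n\in1_n\U1_n$ that commutes with $E$ and $F$. The Casimir element is
\begin{equation}\label{eq:Omega}
 \Omega1_n=\{1\}^2EF1_n+\lambda_{-n}1_n .
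\end{equation}
We have $1_n\U1_n=\Q(q)[\Omega]1_n$. If $z1_n=g_n(\Omega)1_n$ is central, then
$g_{n+2}=g_n$, as one sees by acting on $V_N$ for large $N$. Hence \emph{a central element is
determined by its components in the weights $0$ and $-1$}.

\subsection{The algebra $\mathbf P$}

Applying \eqref{eq:Omega} repeatedly gives
$\{1\}^{2k}E^kF^k1_n=\prod_{i=0}^{k-1}(\Omega-\lambda_{-n+2i})1_n$. For $n=-p$ this reads
\begin{equation}\label{eq:PEF}
 P'_k1_{-p}=\{k\}!\,E^{(k)}F^{(k)}1_{-p}.
\end{equation}
Since $\lambda_{p+2k}-\lambda_{p+2i}=\{k-i\}\{p+k+i+1\}$, we also have
\begin{equation}\label{eq:Pvalue}
 P'_k\big|_{V_{p+2k}}=\prod_{i=1}^k\{p+k+i\}.
\end{equation}

\begin{rem}
The element $P'_1$ is not in $\Z[q,q^{-1}][C]$. On the other hand $P'_1/\{1\}$ is not in
$\mathbf P$, although it is central in $\UA$ because $\{1\}^2$ divides
$\lambda_{-n}-\lambda_p$. So Theorem~\ref{thm:main} gives a central element of $\UA$ with no
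central lift. Every cyclotomic polynomial occurs in the denominator of some $P'_k$, so
$\mathbf P$ is not finitely generated as an algebra. Thus the center is not generated,
even on the level of classes, by finitely many complexes under sums, shifts, products and cones.
\end{rem}

\section{Review of the sl(2)-calculus}

\subsection{The 2-category $\Ucat$}

Fix a field $\Bbbk$ of characteristic zero. We use the 2-category $\Ucat$ of \cite{Lau1}
with the conventions of \cite[Section 3.1]{BKL}, except that the grading shift is written
$\sh{t}$. A 2-morphism $X\sh t\to Y\sh{t'}$ is a combination of diagrams of degree $t-t'$, and
$\HOM(X,Y)=\bigoplus_t\mathrm{Hom}(X\sh t,Y)$. We write $x$ for a dot, $x_i$ for a dot on the
$i$th strand from the left, and $\tau$ for the crossing on $\E\E$. The cups and caps are
\[
 \eta\colon\one_n\to\F\E\one_n,\quad \eps'\colon\F\E\one_n\to\one_n\quad(\text{degree }1+n),
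\]
\[
 \eta'\colon\one_n\to\E\F\one_n,\quad \eps\colon\E\F\one_n\to\one_n\quad(\text{degree }1-n).
\]
They make $\E$ and $\F$ biadjoint up to shift, and dots slide along them. The sideways
crossings are $\sigma\colon\E\F\to\F\E$ and $\sigma'\colon\F\E\to\E\F$. A letter $\E$ or $\F$
next to a 2-morphism denotes an identity strand. Vertical composition is written $\circ$, or as
a product when no confusion can arise.

The nilHecke relations are $\tau^2=0$, the braid relation, and
\begin{equation}\label{eq:nil}
 \tau x_1-x_2\tau=1=x_1\tau-\tau x_2 .
\end{equation}
The element $s=x_2\tau-\tau x_2=1-(x_1-x_2)\tau$ satisfies
\begin{equation}\label{eq:s}
 sx_1=x_2s,\qquad sx_2=x_1s,\qquad \tau s=-\tau .
\end{equation}
By isotopy,
\begin{equation}\label{eq:fork}
 \eps\E\circ\E\sigma=\E\eps\circ\tau\F,\qquad \E\sigma'\circ\eta'\E=\tau\F\circ\E\eta' .
\end{equation}
Rotating \eqref{eq:nil} gives
\begin{equation}\label{eq:sigmadot}
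 x_1\sigma-\sigma x_2=\eta\eps=x_2\sigma-\sigma x_1 .
\end{equation}
In particular $\sigma(x_1-x_2)=(x_2-x_1)\sigma$. By the defining relations,
$1+\sigma\sigma'$ is a sum of diagrams with a dotted cup on top, and these are killed by
$x_1-x_2$. Hence
\begin{equation}\label{eq:sigmasigma}
 \sigma(x_1-x_2)\sigma'=x_1-x_2\qquad\text{on }\F\E .
\end{equation}
Finally, the following maps are isomorphisms (shifts are omitted):
\begin{equation}\label{eq:rho}
\begin{aligned}
 \rho_n&=(\sigma,\eps,\eps x_1,\dots,\eps x_1^{n-1})\colon
   \E\F\one_n\to\F\E\one_n\oplus\one_n^{\oplus n} && (n\ge0),\\
 \rho_n&=(\sigma,\eta,x_2\eta,\dots,x_2^{-n-1}\eta)\colon
   \E\F\one_n\oplus\one_n^{\oplus -n}\to\F\E\one_n && (n\le0).
\end{aligned}
\end{equation}
The symmetry $\psi$ reflects diagrams in a horizontal line and reverses orientations. It
reverses vertical composition and interchanges $\eps$ and $\eta'$.

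We need two structural results.

\begin{thm}[{\cite[Main Theorem]{Bru}}, for the 2-category of \cite{Rou}]\label{thm:pres}
The graded additive 2-category $\Ucat$ is generated by $x,\tau,\eta,\eps$ and the inverses of the
$\rho_n$, subject only to the nilHecke relations and the two adjunction relations for $\eta$ and
$\eps$.
\end{thm}

\begin{thm}[{\cite[Proposition 3.11 and Theorem 1.3]{KL}}]\label{thm:basis}
The ring $\Lambda=\HOM(\one_n,\one_n)$ is a polynomial ring on the clockwise bubbles of degrees
$2,4,6,\dots$, fake bubbles included. Let $X,Y$ be words in $\E,\F$. For each oriented pairing of
their endpoints choose a diagram without closed components in which no strand crosses itself and
any two strands cross at most once, and choose a point on each strand. Place any number of dots at
these points, and a monomial in the bubbles in the rightmost region. The resulting diagrams form a
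basis of $\HOM(X,Y)$.
\end{thm}

In particular $\HOM(\E^a,\E^a)$ is the tensor product of $\Lambda$ with the nilHecke algebra. By
symmetry the bubbles may be taken in the leftmost region instead. This space, and likewise
$\HOM(\F^a,\F^a)$, vanishes in degrees below $-a(a-1)$.

\subsection{The 2-category $Com(\UcatD)$ and its center}

The Karoubi envelope $\UcatD$ has Krull--Schmidt hom categories with finite-dimensional morphism
spaces, and $K_0(\UcatD)\cong\UA$. Up to shift, the indecomposable objects of $\UcatD(-p,-p)$ are
\[
 B_a=\E^{(a)}\F^{(a)}\one_{-p},\qquad a\ge0 .
\]
The ring $\HOM(B_a,B_a)$ is nonnegatively graded and equals $\Bbbk$ in degree zero. For these facts
see \cite[Section 9]{Lau1}. We write $Com$ for the homotopy 2-category of bounded complexes.
Differentials raise the homological degree, and $[1]$ lowers it. The 2-category $Com(\UcatD)$ is
the Karoubi envelope of $Com(\Ucat)$ \cite[Section 3.2]{BKL}.

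\begin{defn}
A \emph{central complex} is a family $Z=(Z\one_n)_{n\in\Z}$ of complexes $n\to n$, together with
isomorphisms $\kappa_X\colon XZ\to ZX$ in $Com(\UcatD)$ for all complexes $X$. These are required to
be natural in $X$, to commute with grading shifts, and to satisfy $\kappa_{\one_n}=1$ and
$\kappa_{XX'}=\kappa_XX'\circ X\kappa_{X'}$.
\end{defn}

Central complexes form a braided monoidal category \cite{JS}, the Drinfeld center. The class of a
central complex is a central element of $\UA$. The even and odd parts of a central complex are central.

\subsection{Flag 2-representations}\label{sec:flag}

Fix $N\ge0$. For $0\le r\le r'\le N$ put
\[
 H_r=\Bbbk[y_1,\dots,y_N]^{S_r\times S_{N-r}},\qquad
 H_{r,r'}=\Bbbk[y_1,\dots,y_N]^{S_r\times S_{r'-r}\times S_{N-r'}},\qquad \deg y_i=2 .
\]
There is a 2-functor from $\UcatD$ to graded bimodules, given by equivariant cohomology of flag
varieties; see \cite{Lau2} and \cite[Section 6.3]{KL}. It sends the weight $2r-N$ to $H_r$ and all
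other weights to zero. Up to shift, it sends the divided powers $\E^{(a)}$ and $\F^{(a)}$ between
$H_r$ and $H_{r+a}$ to $H_{r,r+a}$. It sends the generating series of the clockwise bubbles in weight
$2r-N$ to
\begin{equation}\label{eq:bub}
 \prod_{i>r}(1-y_it)\Big/\prod_{i\le r}(1-y_it).
\end{equation}
Other conventions invert this series or change the sign of $t$, which makes no difference below.

Killing the symmetric polynomials of positive degree turns $H_r$ into the cohomology ring of a
Grassmannian. The finitely generated graded projective modules over these rings form the
2-representation $\mathbf L_N$, which categorifies $V_N$. Its lowest weight category consists of graded
vector spaces. Let $v=\Bbbk$ be the generator and put
\[
 \varphi_N(X)=Xv\qquad\text{for a complex }X\colon-N\to-N .
\]
Then $\varphi_N$ is a monoidal functor to complexes of graded vector spaces, and it kills $\E\F\one_{-N}$.
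The indecomposable objects of $\mathbf L_N$ are the shifts of the $\E^{(r)}v$. Hence for central $Z$
\begin{equation}\label{eq:scalar}
 ZM\simeq M\otimes\varphi_N(Z)\qquad\text{for every object $M$ of }\mathbf L_N ,
\end{equation}
and $[Z]$ acts on $V_N$ by the graded Euler characteristic of $\varphi_N(Z)$.

\subsection{Modules of Laurent series}\label{sec:series}

A \emph{module} over $\Ucat(n,n')$ is a graded linear contravariant functor from this category to graded
vector spaces. We identify a 1-morphism $X$ with the projective module $\HOM(-,X)$. Every 1-morphism $X$
has adjoints on both sides. So composition with $X$, on either side, extends to an exact functor on
modules that preserves direct sums. For example, $(XM)(Y)=M(X^LY)$, where $X^L$ is the left adjoint.

Let $u$ be a variable of degree $2$. Let $\one_n((u^{-1}))$ be the module whose value on $Y$ is spanned by
the homogeneous series in $\HOM(Y,\one_n)((u^{-1}))$. In weight $n$ put
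\[
 \cL=\one_n((u^{-1}))\sh{n},\qquad \cL'=\one_n((u^{-1}))\sh{2-n}.
\]
The monomial $u^i$ spans a copy of $\one_n\sh l$, with $l=n+2i$ in $\cL$ and $l=2-n+2i$ in $\cL'$. We call
$l$ its \emph{level}. Let $\cL_{\le m}$ be the submodule of series that involve only levels $\le m$, let
$\cL_{>m}=\cL/\cL_{\le m}$, and let $\cL_\pol$ be the submodule of polynomials. We use the same notation for
$\cL'$. The modules $\cL_{>m}$ and $\cL_\pol$ are direct sums of shifts of $\one_n$, hence projective.

For a word $X$ let $\gamma_X\in\HOM(X,X)((u^{-1}))$ be the product of the factors $u-x_i$ over the upward
strands and $(u-x_i)^{-1}$ over the downward strands. It commutes with dots. It commutes with $\tau$ because
$(u-x_1)(u-x_2)$ is symmetric, and with cups and caps because the two factors cancel. Hence
\begin{equation}\label{eq:gamma}
 \gamma_Y\circ f=f\circ\gamma_X\qquad\text{for every 2-morphism }f\colon X\to Y .
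\end{equation}
Multiplication by these series gives isomorphisms
\[
 \gamma_X\colon X\cL'\to\cL'X,\qquad \gamma_X^{-1}\colon X\cL\to\cL X .
\]
They have degree zero, preserve the filtrations by level, and induce the identity on each level.

\section{The divided Casimir complex}\label{sec:comm}

\subsection{An exact sequence}

Define $\iota\colon\cL'_\pol\to\E\F\one_n\sh1$ by $u^r\mapsto x_1^r\eta'$. Define
$\eps(u)\colon\E\F\one_n\sh{-1}\to\cL$ by
\[
 \eps(u)=\eps\circ(u-x_1)^{-1}=\sum_{r\ge0}\eps x_1^r\,u^{-r-1}.
\]

\begin{prop}\label{prop:exact}
The following sequence of modules is exact:
\[
 0\longrightarrow\cL'_\pol\xrightarrow{\ \iota\ }\E\F\one_n\sh1\xrightarrow{\,x_1-x_2\,}
 \E\F\one_n\sh{-1}\xrightarrow{\,\eps(u)\,}\cL .
\]
\end{prop}

\begin{proof}
The sequence is a complex, since dots slide along cups and caps. By \eqref{eq:rho}, every 1-morphism
$n\to n$ is a summand of a sum of shifts of the $\E^a\F^a\one_n$, so it suffices to evaluate on these.
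Bending $\F^a$ upwards identifies the value of $\one_n$ with $A=\HOM(\E^a,\E^a)$, and the value of $\E\F\one_n$
with $M=\HOM(\E^a,\E\F\E^a)$. Here the leftmost region has weight $n$.

In a pairing that contributes to $M$, the endpoint $\F$ is joined either to the $\E$ on its left or to one of the
$a$ copies of $\E$ on its right. By Theorem~\ref{thm:basis}, $M$ is therefore a free right $A$-module with basis
\[
 k_r=(x_1^r\eta')\E^a,\qquad
 m_{i,r}=\E\F(\tau_{i-1}\cdots\tau_1)\circ x_2^r\circ\E\eta\E^{a-1}\qquad(r\ge0,\ 1\le i\le a).
\]
Here $\tau_j$ crosses the $j$th and $(j+1)$st of the last $a$ strands. We have
\[
 (x_1-x_2)k_r=0,\qquad (x_1-x_2)m_{i,r}=m_{i,r}x_1-m_{i,r+1}.
\]
So $\iota$ is injective and its image $\bigoplus_rk_rA$ is the kernel of $x_1-x_2$. Moreover every element of $M$
is congruent, modulo the image of $x_1-x_2$, to an element
\[
 z=\sum_rk_rg_r+\sum_im_{i,0}f_i,\qquad g_r,f_i\in A .
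\]
It remains to show that $\eps(u)z=0$ forces $z=0$.

Put $g(u)=\sum g_ru^r$ and $b(u)=\eps(u)\eta'=\sum_{r\geq0}b_ru^{-r-1}$, where $b_r$ is the clockwise bubble with $r$
dots. Since $\eps(u)x_1^r\eta'\equiv u^rb(u)$ modulo polynomials, the equation $\eps(u)z=0$ gives
\[
 b(u)g(u)+\sum_i\tau_{i-1}\cdots\tau_1\,(u-x_1)^{-1}f_i\ \in\ A[u].
\]
Multiply by the central polynomial $\prod_{j=1}^a(u-x_j)$, and let $\tilde g=\sum\tilde g_ju^j$ be its product with $g$.
We find that $b(u)\tilde g(u)$ is a polynomial, so $\sum_jb_{r+j}\tilde g_j=0$ for all $r\ge0$. For large $r$, the $b_{r+j}$
are distinct free generators of $\Lambda$ that do not occur in the coefficients of $\tilde g$. Hence $\tilde g=0$ and $g=0$.

Now $\sum_i\tau_{i-1}\cdots\tau_1(u-x_1)^{-1}f_i=0$. Use the faithful representation of $A$ on $\Lambda[x_1,\dots,x_a]$, in
which $\tau_j$ is the divided difference $\partial_j$. Suppose that $f_iw\ne0$ for some polynomial $w$ and some $i$, and take
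$i$ maximal for this $w$. In the vanishing sum of rational functions
\[
 \sum_{j\le i}\partial_{j-1}\cdots\partial_1\frac{f_jw}{u-x_1}
\]
only the term $j=i$ can have a pole at $u=x_i$. Its residue there is obtained from $f_iw$ by permuting the variables and dividing
by $\pm\prod_{j<i}(x_j-x_i)$, so it is not zero. This is a contradiction. Hence all $f_i$ vanish.
\end{proof}

Apply $\psi$, and use adjunction to add strands on the left. We find that for all parallel 1-morphisms $X,Y$ the sequence
\begin{equation}\label{eq:dualexact}
 0\to\HOM(X,Y)[u]\to\HOM(X\E\F,Y)\to\HOM(X\E\F,Y)\to\prod_{r\ge0}\HOM(X,Y)
\end{equation}
is exact. The maps are $gu^r\mapsto g\circ X(\eps x_1^r)$, precomposition with $X(x_1-x_2)$, and precomposition with the
$X(x_1^r\eta')$.

\subsection{The complex $\T$ and its cohomology}\label{sec:T}

Let $\pi\colon\E\F\one_n\sh{-1}\oplus\cL_\pol\to\cL$ be the map $\pi(f,g)=\eps(u)f+g$, and let $\cQ$ be its image. Since $\eps(u)$
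involves only negative powers of $u$, Proposition~\ref{prop:exact} gives
\begin{equation}\label{eq:Q}
 \cQ=\mathrm{coker}(x_1-x_2)\oplus\cL_\pol .
\end{equation}
Put $\cQ_-=\cQ\cap\cL_{\le-2}$.

\begin{defn}
Let $\widetilde\T\one_n$ be the complex of projective modules
\[
 \cL'_\pol\longrightarrow\E\F\one_n\sh1\oplus\cL'_{>1}\longrightarrow
 \E\F\one_n\sh{-1}\oplus\cL_\pol\longrightarrow\cL_{>-2}
\]
in homological degrees $-2,-1,0,1$, with differentials
\[
 g\mapsto(\iota g,-\bar g),\qquad (f,g)\mapsto((x_1-x_2)f,0),\qquad (f,g)\mapsto\overline{\pi(f,g)} .
\]
The bar denotes projection to the quotient.
\end{defn}

\begin{prop}\label{prop:T}
The complex $\widetilde\T\one_n$ is homotopy equivalent to a complex $\T\one_n$ over $\Ucat$ concentrated in degrees $-1$ and $0$. For
$n\le0$ it is \eqref{eq:Tintro}. We have
\[
 H^{-1}(\T)=\cL'_{>1},\qquad H^0(\T)=\cQ_-,\qquad [\T]=-P'_1 ,
\]
and $\cQ_-$ is a direct summand of $\cQ$.
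\end{prop}

\begin{proof}
Cancel the monomials common to $\cL'_\pol$ and $\cL'_{>1}$, and those common to $\cL_\pol$ and $\cL_{>-2}$. For $n\le0$ this removes all of
$\cL'_\pol$ and $\cL_{>-2}$, and leaves \eqref{eq:Tintro}. For $n>0$ it leaves
\[
 \bigoplus_{0\le r<a}\one_n\sh{2-n+2r}\xrightarrow{x_1^r\eta'}\E\F\one_n\sh1\xrightarrow{x_1-x_2}\E\F\one_n\sh{-1}
 \xrightarrow{\eps x_1^r}\bigoplus_{0\le r<a}\one_n\sh{n-2-2r},
\]
where $a=\lceil n/2\rceil\le n$. By \eqref{eq:rho} and its image under $\psi$, the last map is a split surjection and the first is a split
injection. In both cases the complement is a sum of shifts of $\F\E\one_n$ and $\one_n$. Cancelling again gives a two-term complex.

The two cohomology modules are read off from $\widetilde\T$ by Proposition~\ref{prop:exact}. Since $H^1=0$, the map $\cQ\to\cL_{>-2}$ is onto.
It splits because its target is projective, and its kernel is $\cQ_-$.

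The class of $\T\one_n$ is $-\{1\}EF1_n-\sum_m\{m\}1_n$. Here $m=-n,-n-2,\dots,p+2$ if $n\le0$, and $m=n-2,n-4,\dots,-p$ if $n>0$. Now
$\{1\}\{m\}=\lambda_m-\lambda_{m-2}$ and $\lambda_{-m-2}=\lambda_m$. So in both cases $\{1\}\sum_m\{m\}=\lambda_{-n}-\lambda_p$, and the claim
follows from \eqref{eq:Omega}.
\end{proof}

We fix these homotopy equivalences, and with them the identifications of the cohomology modules.

\subsection{Commutativity chain maps}

\begin{defn}
A chain map $X\T\to\T X$ is \emph{standard} if it induces $\gamma_X$ on $H^{-1}$ and the restriction of $\gamma_X^{-1}$ on $H^0$.
\end{defn}

\begin{prop}\label{prop:beta}
In every weight there are standard homotopy equivalences $\beta_\E\colon\E\T\to\T\E$ and $\beta_\F\colon\F\T\to\T\F$.
\end{prop}

\begin{proof}
Define two maps $\E\E\F\to\E\F\E$ of degree zero by
\[
 \beta_1=\E\sigma\circ s\F,\qquad \beta_0=\beta_1+\E(\eta\eps)\circ\tau\F .
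\]
We claim that
\begin{align}
 \beta_1x_2=x_1\beta_1,\qquad\beta_1\circ\E\eta'&=(x_1-x_3)\circ\eta'\E,\label{eq:b1}\\
 \beta_0(x_2-x_3)&=(x_1-x_2)\beta_1,\label{eq:b2}\\
 \eps(u)\E\circ\beta_0&=(u-x)^{-1}\circ\E\eps(u).\label{eq:b3}
\end{align}

The first equation in \eqref{eq:b1} follows from \eqref{eq:s}. For the second, use $s=x_2\tau-\tau x_2$, slide a dot along the cup, and apply
\eqref{eq:fork}:
\[
 s\F\circ\E\eta'=(x_2-x_3)\circ\tau\F\circ\E\eta'=(x_2-x_3)\circ\E\sigma'\circ\eta'\E .
\]
Composing with $\E\sigma$ and using \eqref{eq:sigmasigma} gives $(x_2-x_3)\circ\eta'\E=(x_1-x_3)\circ\eta'\E$.

For \eqref{eq:b2}, equations \eqref{eq:s} and \eqref{eq:sigmadot} give
\[
 \beta_1(x_2-x_3)=\E\sigma\circ(x_1-x_3)\circ s\F=(x_1-x_2)\beta_1+\E(\eta\eps)\circ s\F .
\]
Sliding a dot along the cap gives
\[
 \E(\eta\eps)\circ\tau\F\circ(x_2-x_3)=\E(\eta\eps)\circ(\tau x_2-x_2\tau)\F=-\E(\eta\eps)\circ s\F .
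\]
The sum of these two equations is \eqref{eq:b2}.

For \eqref{eq:b3}, equations \eqref{eq:fork} and \eqref{eq:s} give
\[
 \eps(u)\E\circ\beta_1=\E\eps\circ\Bigl(\tau\frac1{u-x_1}s\Bigr)\F=-\E\eps\circ\Bigl(\tau\frac1{u-x_2}\Bigr)\F .
\]
By adjunction $\eps(u)\E\circ\E\eta=(u-x)^{-1}$. Therefore
\[
 \eps(u)\E\circ\beta_0=\E\eps\circ\Bigl(\frac1{u-x_1}\tau-\tau\frac1{u-x_2}\Bigr)\F=\E\eps\circ\frac1{(u-x_1)(u-x_2)},
\]
where the last step is \eqref{eq:nil}. This proves \eqref{eq:b3}.

Now define a map $\E\widetilde\T\to\widetilde\T\E$ as follows. In degree $-2$ it is $u-x$, in degree $-1$ it is $\beta_1\oplus(u-x)$, and in degree
$1$ it is $(u-x)^{-1}$. In degree $0$ it is
\[
 (f,g)\longmapsto\Bigl(\beta_0f+\E\eta\circ g(x),\ \frac{g(u)-g(x)}{u-x}\Bigr),
\]
where $g(x)=\sum x^i\circ g_i$ for $g=\sum g_iu^i$. Equations \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:b3} say that it commutes with the first, second
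and third differential, and that it covers multiplication by $(u-x)^{-1}$ under $\pi$. Transporting it to $\T$ gives a standard chain map $\beta_\E$.

This map is bijective on $H^{-1}$ and injective on $H^0$. Since $[\T]$ is central, $\E\T$ and $\T\E$ have the same class in $K_0(\UcatD)$. Evaluate both
complexes on a 1-morphism, in a fixed internal degree. We get finite-dimensional complexes with equal Euler characteristics, so $\beta_\E$ is bijective on
$H^0$ as well. A quasi-isomorphism between bounded complexes of projectives is a homotopy equivalence.

Finally consider the composite
\[
 \T\F\xrightarrow{\eta\T\F}\F\E\T\F\xrightarrow{\F\beta_\E\F}\F\T\E\F\xrightarrow{\F\T\eps}\F\T .
\]
It induces $u-x=\gamma_\F^{-1}$ on $H^{-1}$ and $\gamma_\F$ on $H^0$. By the same dimension count it is a homotopy equivalence. Let $\beta_\F$ be a
homotopy inverse.
\end{proof}

Put $\beta_{\one_n}=1$ and $\beta_{XX'}=\beta_XX'\circ X\beta_{X'}$, and extend to shifts and direct sums componentwise. This defines a standard homotopy
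equivalence $\beta_X$ for every 1-morphism $X$ of $\Ucat$.

\section{Naturality of the divided Casimir complex}\label{sec:nat}

\subsection{Chain maps and homotopies}

\begin{lem}\label{lem:hom}
Let $X,Y$ be parallel 1-morphisms of $\Ucat$.
\begin{enumerate}[a)]
\item A chain map $X\T\to\T Y$ that is zero on cohomology is null-homotopic.
\item Suppose that $\HOM(X,Y)$ vanishes in all degrees $\le e-4$. If $h\colon X\T\sh e\to\T Y$ has homological degree $-1$ and $dh+hd=0$, then $h=0$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Proposition~\ref{prop:exact} gives a projective resolution of $X\,\mathrm{coker}(x_1-x_2)$. By \eqref{eq:dualexact}, the group $\Ext^1$ from this module to a
direct sum of shifts of $Y$ is zero; note that a cocycle has only finitely many nonzero components. By \eqref{eq:Q} and Proposition~\ref{prop:T}, it follows that
\[
 \Ext^1(X\cQ_-,\cL'_{>1}Y)=0 .
\]
Let $g$ be the given chain map. It is zero on $H^0$, so after a homotopy its component in degree $0$ vanishes. Its component in degree $-1$ then takes values in
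$H^{-1}(\T Y)=\cL'_{>1}Y$. This component is zero on $H^{-1}(X\T)$, so it factors through the image of $d$. By the vanishing of $\Ext^1$, it extends from that image to
the whole term of $X\T$ in degree $0$. The extension is a null-homotopy.

b) The complexes have two terms, so $dh=0=hd$. Thus $h$ amounts to a module map $X\cQ_-\sh e\to\cL'_{>1}Y$. Take one of its components, with target $Y\sh m$, where $m\ge2$.
Extend it to $X\cQ\sh e$, using that $\cQ_-$ is a summand. By \eqref{eq:Q} and \eqref{eq:dualexact}, the extension has the form $\sum_lg_l\circ c_l$. Here $c_l$ extracts the
coefficient of level $l$, and $g_l\colon X\sh{l+e}\to Y\sh m$ is a 2-morphism. The maps $c_l$ with $l>-2$ vanish on $X\cQ_-$. For $l\le-2$ the diagram $g_l$ has degree
$l+e-m\le e-4$, so it is zero.
\end{proof}

\subsection{Naturality with respect to 2-morphisms}

For a 2-morphism $f\colon X\to Y$, the chain map $\beta_Y\circ f\T-\T f\circ\beta_X$ is zero on cohomology by \eqref{eq:gamma}. So by Lemma~\ref{lem:hom}a) there is a map $h$
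of homological degree $-1$ with
\begin{equation}\label{eq:h}
 dh+hd=\beta_Y\circ f\T-\T f\circ\beta_X .
\end{equation}
We show that these homotopies can be chosen compatibly with both compositions.

\begin{prop}\label{prop:coherent}
There are solutions $h_f$ of \eqref{eq:h}, linear in $f$ and compatible with shifts and direct sums, such that for $f\colon X\to Y$
\begin{equation}\label{eq:leibniz}
 h_{f'f}=h_{f'}\circ f\T+\T f'\circ h_f,\qquad
 h_{fX'}=h_fX'\circ X\beta_{X'},\qquad
 h_{X'f}=\beta_{X'}Y\circ X'h_f .
\end{equation}
\end{prop}

\begin{proof}
Let $\cV$ have the objects and 1-morphisms of $\Ucat$. Its 2-morphisms are the pairs $(f,h)$ that satisfy \eqref{eq:h}. Define vertical composition, and horizontal composition
with identities, by the formulas \eqref{eq:leibniz}. These operations are associative, unital and compatible with each other, so only the interchange law needs checking.

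Let $(f,h)\colon X\to Y$ and $(f',h')\colon X'\to Y'$. The second components of their two horizontal composites differ by
\begin{multline*}
 hY'\circ X(\beta_{Y'}\circ f'\T-\T f'\circ\beta_{X'})-(\beta_Y\circ f\T-\T f\circ\beta_X)Y'\circ Xh'\\
 =(hY'\circ Xh')\,d-d\,(hY'\circ Xh').
\end{multline*}
The map $hY'\circ Xh'$ has homological degree $-2$ and goes between two-term complexes, so it is zero. Thus $\cV$ is a graded additive 2-category.

The forgetful 2-functor $\cV\to\Ucat$ is surjective on 2-morphisms. It reflects isomorphisms, since the inverse of $(f,h)$ is $(f^{-1},-\T f^{-1}\circ h\circ f^{-1}\T)$. We must
find a section of it.

Choose homogeneous lifts of $x,\tau,\eta,\eps$ to $\cV$ in every weight. Each relation of Theorem~\ref{thm:pres} is an equation between endomorphisms, of some degree $e$, of a
1-morphism $X$. For the lifts, the difference of its two sides has the form $(0,h)$ with $dh+hd=0$. The cases are as follows.
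\[
\begin{array}{l|c|c|c}
 \text{relation}&X&e-4&\text{lowest degree of }\HOM(X,X)\\ \hline
 \text{adjunction}&\E\text{ or }\F&-4&0\\
 \text{dot slides }\eqref{eq:nil}&\E^2&-4&-2\\
 \tau^2=0&\E^2&-8&-2\\
 \text{braid}&\E^3&-10&-6
\end{array}
\]
In each case $h=0$ by Lemma~\ref{lem:hom}b), so the lifts satisfy the relations. The lifts of the $\rho_n$ are invertible because the $\rho_n$ are. By Theorem~\ref{thm:pres}, the
lifts define a 2-functor $\Ucat\to\cV$. It is a section, because it is one on the generators. Write it as $f\mapsto(f,h_f)$.
\end{proof}

\subsection{The complexes $\T_m$ and naturality with respect to complexes}

For $m\ge0$ put
\[
 \cN_m=\cL_{\le-2}/\cL_{\le-2-2m}=\bigoplus_{i=1}^m\one_n\sh{-p-2i}.
\]
Write $\T=(A_1\to A_0)$ and define a complex in degrees $-1,0,1$ by
\[
 \T_m=(A_1\longrightarrow A_0\longrightarrow\cN_m).
\]
The second map is the composite $A_0\to H^0(\T)\subset\cL_{\le-2}\to\cN_m$. Thus $\T_0=\T$.

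Extend $\beta_X$ to $\T_m$ by letting it act on $\cN_m$ as $\gamma_X^{-1}$. It is a chain map because $\beta_X$ is standard. It is a homotopy equivalence because it is one on the
subcomplex $\cN_m[-1]$ and on the quotient $\T$. Extend $h_f$ by zero. By \eqref{eq:gamma}, equations \eqref{eq:h} and \eqref{eq:leibniz} hold for $\T_m$. Each $h_f$ maps $A_0$ to
$A_1$ and kills the other terms, so a composite of two such maps is still zero.

\begin{thm}\label{thm:central}
Each complex $\T_m$ is central.
\end{thm}

\begin{proof}
Let $Z=\T_m$, with differential $d$. Regard a complex $(X,\delta)$ over $\Ucat$ as a homologically graded 1-morphism with an endomorphism $\delta$ of degree $1$. Extend $\beta$ and $h$
to such objects, and to maps of any homological degree, by the Koszul sign rule. Writing $f$ for both $fZ$ and $Zf$, and using graded commutators, we have
\[
 [d,h_f]=\beta f-f\beta,\qquad h_{f'f}=h_{f'}f+(-1)^{|f'|}f'h_f .
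\]
Define
\begin{equation}\label{eq:kappa}
 \kappa_X=\beta_X+h_\delta\colon XZ\longrightarrow ZX .
\end{equation}
It is a chain map, because
\[
 [d+\delta,\kappa_X]=(\beta\delta-\delta\beta)+(\delta\beta-\beta\delta)+(\delta h_\delta-h_\delta\delta)=-h_{\delta^2}=0 .
\]
It is triangular with respect to the homological degree of $X$, with the $\beta_{X^i}$ on the diagonal. So it is a homotopy equivalence.

Let $f\colon X\to Y$ be a chain map. Expanding $h_{\delta f-f\delta}=0$ gives $h_\delta f-fh_\delta=[\delta,h_f]$. Therefore $\kappa_Yf-f\kappa_X=[d+\delta,h_f]$, and $\kappa$ is natural
up to homotopy.

For two complexes $(X,\delta)$ and $(X',\delta')$, the formulas \eqref{eq:leibniz} give
\[
 \kappa_{XX'}=\beta_XX'\circ X\beta_{X'}+h_\delta X'\circ X\beta_{X'}+\beta_XX'\circ Xh_{\delta'} .
\]
This equals $\kappa_XX'\circ X\kappa_{X'}$, since $h_\delta X'\circ Xh_{\delta'}=0$.

So $\kappa$ is a half-braiding on $Com(\Ucat)$. By naturality it extends to the Karoubi envelope $Com(\UcatD)$.
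\end{proof}

Together with Proposition~\ref{prop:T}, this proves Theorem~\ref{thm:main}b). Note that if $X$ is a sum of shifts of $\one_n$ with zero differential, then $\kappa_X$ is the flip with the
Koszul sign.

\section{Symmetric powers}\label{sec:sym}

\subsection{Symmetric powers of a central complex}

Let $Z$ be central. The braiding $c=\kappa_Z\colon ZZ\to ZZ$ generates an action of the braid group on $Z^k$ by morphisms of central complexes. For $w\in S_k$ let $c_w$ be the action of the
corresponding positive permutation braid, and put
\[
 \mathfrak S_k=\sum_{w\in S_k}c_w .
\]
We do not know that $c^2=1$, so we use Fitting's lemma in place of averaging.

An element $a$ of a finite-dimensional algebra determines a unique idempotent $e(a)$, commuting with $a$, such that $a$ is invertible on $e(a)$ and nilpotent on $1-e(a)$. It is a polynomial in
$a$, and it is preserved by algebra homomorphisms. The endomorphism algebra of $Z^k\one_n$ is finite-dimensional, so we can make the following definition.

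\begin{defn}
Let $S^kZ\one_n$ be the image of the idempotent $e(\mathfrak S_k\one_n)$ in $Com(\UcatD)$.
\end{defn}

The half-braiding $XZ^k\to Z^kX$ conjugates $X\mathfrak S_k$ to $\mathfrak S_kX$. It therefore conjugates the corresponding idempotents, and $S^kZ$ is a central complex.

For $j,m\ge0$ let $W_{j,m}$ be the bigraded vector space with one basis vector for each of the following pairs of degrees:
\[
\begin{array}{c|c|c}
 \text{homological degree}&\text{internal degree}&\text{range}\\ \hline
 -1&p+2i&1\le i\le j\\
 0&-p-2i&m<i\le j\\
 1&-p-2i&j<i\le m
\end{array}
\]
Symmetric powers of such a space are taken with the Koszul sign rule, so they are exterior powers on the vectors of odd homological degree.

\begin{lem}\label{lem:fiber}
For $N=p+2j$ we have $\varphi_N(S^k\T_m)\simeq\Sym^kW_{j,m}$.
\end{lem}

\begin{proof}
By \eqref{eq:Tintro}, the complex $\T_m\one_{-N}$ has the summands $\one_{-N}\sh{-p-2i}$ in degree $0$ for $1\le i\le j$, and in degree $1$ for $1\le i\le m$. The differential identifies the two
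copies for $i\le\min(j,m)$, and it vanishes on the other copies of $\one_{-N}$. So $X=W_{j,m}\otimes\one_{-N}$ is a subcomplex with zero differential. Since $\varphi_N$ kills $\E\F\one_{-N}$, it
turns the inclusion $X\to\T_m\one_{-N}$ into a homotopy equivalence.

The map $\kappa_X$ is the flip. By naturality of $\kappa$ with respect to this inclusion, $\varphi_N(c)$ is the flip on $W_{j,m}\otimes W_{j,m}$. Hence $\varphi_N(\mathfrak S_k)$ is $k!$ times the
projection onto $\Sym^kW_{j,m}$.
\end{proof}

\subsection{Habiro's basis}

\begin{defn}
Put $\cP_0=\one$, and $\cP_k=S^k\T_{k-1}\sh{k(k-1)/2}[k]$ for $k\ge1$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}c)]
Let $k\geq1$. For $j<k$ the space $W_{j,k-1}$ has dimension $k-1$ and lies in odd homological degrees. So its $k$th symmetric power is zero. By Lemma~\ref{lem:fiber} and \eqref{eq:scalar}, $\cP_k$
annihilates $\mathbf L_{p+2j}$.

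The terms of $\T_{k-1}^k\one_{-p}$ are sums of shifts of $(\E\F)^i\one_{-p}$ with $i\le k$. By \eqref{eq:Omega} and \eqref{eq:PEF}, their indecomposable summands are shifts of $B_a$ with $a\le k$.
Replace $\cP_k\one_{-p}$ by its minimal complex, in which no component of the differential between indecomposables is invertible. By the Krull--Schmidt property, this complex also involves only the
$B_a$ with $a\le k$.

Let $a$ be the least index that occurs, and suppose that $a<k$. Apply the complex to a nonzero object $M$ of weight $-p$ in $\mathbf L_{p+2a}$. We have $B_aM\ne0$, and $B_{a'}M=0$ for $a'>a$. By
minimality, the nonzero components of the differential between shifts of $B_a$ are diagrams of positive degree. So the differential of $\cP_kM$ vanishes in the lowest internal degree. This contradicts
$\cP_kM\simeq0$. Hence only $B_k$ occurs.

By \eqref{eq:PEF}, the central element $[\cP_k]$ is now a multiple of $P'_k$ in each parity. We compute the multiple on $V_{p+2k}$. The space $W_{k,k-1}$ has $k$ odd vectors, of internal degrees $p+2i$,
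and one even vector, of internal degree $-p-2k$. The Euler characteristic of its $k$th symmetric power is
\[
 \prod_{i=1}^k\bigl(q^{-p-2k}-q^{p+2i}\bigr)=(-1)^kq^{-k(k-1)/2}\prod_{i=1}^k\{p+k+i\}.
\]
Comparison with \eqref{eq:Pvalue} gives $[\cP_k]=P'_k$.
\end{proof}

\subsection{The twist element}

\begin{defn}
Put $\cR_k=S^k\T_k\sh{k(k+p+1)}[k]$ for $k\ge0$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}d)]
For $j\le k$ the space $W_{j,k}$ has dimension $k$ and lies in odd homological degrees. So $\Sym^kW_{j,k}$ is a line. Its homological degree is $k-2j$, and its internal degree is
\[
 \sum_{i=1}^j(p+2i)-\sum_{i=j+1}^k(p+2i)=2j(j+p+1)-k(k+p+1).
\]
By Lemma~\ref{lem:fiber} and \eqref{eq:scalar}, $\cR_k$ acts on $\mathbf L_{p+2j}$ as stated.

To construct the triangle, fix $n$ and $k\geq1$, and put $Z=\T_k\one_n$ and $Z'=\T_{k-1}\one_n$. The lowest level of $\cN_k$ is a subcomplex $\ell=\one_n\sh{-p-2k}[-1]$ of $Z$. It is termwise split, and
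the quotient is $Z'$.

Represent $c$ by the chain map \eqref{eq:kappa}. It maps $\ell Z$ to $Z\ell$ by the flip, because the differential vanishes on $\ell$. It also maps $Z\ell$ to $\ell Z$ by the flip. Indeed, every $\beta_X$
preserves $\ell$ and is the identity on it, and every $h_f$ kills it. On $Z'Z'$ it induces the braiding of $Z'$.

Filter $Z^k$ by the subcomplexes $G^i$ in which at least $i$ factors lie in $\ell$. Choose reduced words to represent $\mathfrak S_k$ by a chain map. This map preserves the filtration. Hence so does its
idempotent $e$, formed in the finite-dimensional algebra of chain maps. We obtain a termwise split filtration $eG^i$ of a complex representing $S^kZ$, with quotients $e(G^i/G^{i+1})$.

Using flips, identify $G^i/G^{i+1}$ with a direct sum of copies of $\ell^i(Z')^{k-i}$, indexed by the $i$-element subsets $I$ of $\{1,\dots,k\}$. For two such subsets $I$ and $J$, the permutations $w$ with
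$w(I)=J$ correspond bijectively to the pairs $(w',w'')\in S_i\times S_{k-i}$. Since $\ell$ is odd and braids by flips, $c_w$ acts from the summand $I$ to the summand $J$ as $\mathrm{sgn}(w')\,c_{w''}$, up to
homotopy. So every matrix entry of $\mathfrak S_k$ on $G^i/G^{i+1}$ equals
\[
 \Bigl(\sum_{w'\in S_i}\mathrm{sgn}(w')\Bigr)\mathfrak S_{k-i}.
\]
For $i\ge2$ this is zero, so $e(G^i/G^{i+1})$ is contractible. For $i=1$ the matrix is conjugate to $\mathrm{diag}(k\mathfrak S_{k-1},0,\dots,0)$, so $e(G^1/G^2)\simeq\ell\,S^{k-1}Z'$. For $i=0$ we get $S^kZ'$.
Hence there is a distinguished triangle
\[
 \ell\,S^{k-1}Z'\longrightarrow S^kZ\longrightarrow S^kZ'\longrightarrow\ell\,S^{k-1}Z'[1].
\]
Shift it by $\sh{k(k+p+1)}[k]$. The first term becomes $\cR_{k-1}\one_n$, because $k(k+p+1)-p-2k=(k-1)(k+p)$. The third becomes $\cP_k\one_n\sh{k(k+3)/2+kp}$.
\end{proof}

\section{The classes of central complexes}\label{sec:div}

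It remains to show that the $\cP_k$ account for all classes. For $b\in\HOM(\one_n,\one_n)$ and a complex $Z\colon n\to n$, let $bZ$ and $Zb$ be the chain maps that place $b$ on the left and on the right of $Z$.

\begin{prop}\label{prop:div}
Let $Z\colon-p\to-p$ be a bounded complex over $\UcatD$ such that $bZ$ and $Zb$ are homotopic for every bubble $b$. Write $[Z]=\sum_kz_kE^{(k)}F^{(k)}1_{-p}$. Then $z_k$ is divisible by $\{k\}!$ in
$\Z[q,q^{-1}]$.
\end{prop}

\begin{proof}
Fix $k\ge1$ and use the equivariant flag 2-functor of Section~\ref{sec:flag} with $N=2k+p$. The weight $-p$ goes to $H_k$. Up to shift, $B_a$ goes to
\[
 M_a=H_{k-a,k}\otimes_{H_{k-a}}H_{k-a,k}
\]
for $a\le k$, and to zero for $a>k$.

Let $w$ be the permutation that interchanges $y_i$ and $y_{k+i}$ for $1\le i\le k$. The homomorphism $f\otimes g\mapsto f\cdot w(g)$ maps $H_k\otimes H_k$ onto the domain
\[
 D=\Bbbk[y_1,\dots,y_N]^{S_k\times S_k\times S_p}.
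\]
For a graded $H_k$-bimodule $M$, let $\Gamma(M)$ be the quotient of $D\otimes_{H_k\otimes H_k}M$ by its $D$-torsion. This is an additive functor.

We have $M_k=H_k\otimes_{H_0}H_k$, and $w$ fixes $H_0$. So $\Gamma(M_k)=D$.

Let $a<k$. The polynomial $\prod_{i\le k}(t-y_i)$ has two images in $M_a[t]$, coming from the left and the right copy of $H_k$. Both are divisible by $\prod_{i\le k-a}(t-y_i)$, which is monic of positive degree. So
the resultant of the two copies, an element of $H_k\otimes H_k$, annihilates $M_a$. Its image in $D$ is $\prod_{i,j\le k}(y_i-y_{k+j})\neq0$. Hence $\Gamma(M_a)=0$.

Thus $Z$ goes to a bounded complex of finitely generated graded free $D$-modules. The alternating sum of their graded ranks is $z_k$, up to a power of $q$. Set $y_i=0$ for $i>k$. This gives a complex $K$ of free modules
of the same ranks over
\[
 \Bbbk[y_1,\dots,y_k]^{S_k}=\Bbbk[e_1,\dots,e_k].
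\]

Put $f(t)=\prod_{i\le k}(1-y_it)$. By \eqref{eq:bub}, the generating series of the bubbles acts on $K$ as $f(t)^{-1}$ from the left and as $f(t)$ from the right. By hypothesis, the coefficients of $f-f^{-1}$ therefore
annihilate the cohomology of $K$. Now
\[
 f-f^{-1}=(f-1)\cdot(1+f^{-1}),
\]
and $1+f^{-1}$ is an invertible power series, since its constant term is $2$. So the coefficients of $f-1$, which are the $\pm e_i$, annihilate the cohomology of $K$. This cohomology is finitely generated over
$\Bbbk[e_1,\dots,e_k]$, so it is finite-dimensional. Up to a power of $q$, its graded Euler characteristic is
\[
 z_k\Big/\prod_{i=1}^k(1-q^{2i}),
\]
which is therefore a Laurent polynomial with integer coefficients. The denominator is $\{k\}!$ times a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}a)]
Every element of $\mathbf P$ is the class of a finite direct sum of shifts of the even and odd parts of the $\cP_k$. Such a sum is central.

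Conversely, let $Z$ be central. Naturality of $\kappa$ with respect to a bubble $b\colon\one_{-p}\sh{2i}\to\one_{-p}$ says that $bZ$ and $Zb$ are homotopic. By Proposition~\ref{prop:div} and \eqref{eq:PEF},
\[
 [Z]1_{-p}=\sum_k\frac{z_k}{\{k\}!}\,P'_k1_{-p}
\]
is a finite sum with coefficients in $\Z[q,q^{-1}]$, for $p=0$ and for $p=1$. A central element is determined by these two components. Hence $[Z]\in\mathbf P$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:div} uses much less than centrality. So Theorem~\ref{thm:main}a) remains true if central complexes are only required to commute naturally with the 1-morphisms of $\Ucat$, and not with all
complexes.
\end{rem}

\end{document}
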